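# Axion-like curvaton with any number of dark fermions: *closed-form non-Gaussianities and a sharp lower bound on the trispectrum*

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an axion-like particle (ALP) acting as the curvaton, with a potential generated by a confining dark sector. Its non-Gaussianities have been known in closed form only when the potential is a cosine, and numerically for a few mass ratios of two dark fermions. We solve the inflationary motion for any number of fermions, arbitrary masses and a finite $\eta'$ mass. If the ALP reaches the harmonic part of its potential by the end of inflation and dominates before it decays, this gives the curvature perturbation in closed form to all orders. In this regime we prove that every such dark sector obeys

$$g_{NL}\ \ge\ \max\left\{\tfrac{25}{24}+\tfrac23 f_{NL}^2,\ \tfrac43 f_{NL}^2\right\},$$

and that the bound cannot be improved. We locate the exact angle at which $f_{NL}$ changes sign. For two fermions, a positive $f_{NL}$ together with $g_{NL}$ determines the mass ratio uniquely. If the ALP causes the red tilt, then $g_{NL}>4/9$ for any energy fraction at decay, and the Planck limit on the running implies $f_{NL}\gtrsim0.3$. Anharmonic corrections are controlled uniformly in the fermion spectrum. For arbitrarily large angles at the end of inflation, we prove from the full field equation that the power spectrum never vanishes and that $f_{NL}$ decreases towards small scales.

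## I. Introduction

The structure we observe grew from a primordial curvature perturbation $\zeta$, whose amplitude and tilt are now well measured. These two numbers do not identify the field that produced it. That field may be the inflaton. It may also be a curvaton [1], a light spectator whose fluctuations become adiabatic when it oscillates, gains energy relative to radiation and decays. The two cases can be distinguished by the local bispectrum and trispectrum, with amplitudes $f_{NL}$ and $g_{NL}$.

A curvaton must stay light during inflation, which makes a pseudo-Nambu-Goldstone boson a natural candidate [2]. The prototype is the QCD axion [3], and an axion-like particle (ALP) coupled to a confining dark sector acquires its potential in the same way. If that sector contains light fermions, the potential is not a cosine and depends on all their masses [4–6]. The statistics of $\zeta$ can then carry information about the dark fermion spectrum.

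Most earlier work uses the cosine. Its non-Gaussianities were computed numerically in Refs. [7, 8]. Kawasaki, Kobayashi and Takahashi [9] obtained $f_{NL}$ for a general potential, approximating the onset of oscillation as sudden. The running of the spectrum was related to non-Gaussianity in Refs. [10, 11]. Kobayashi [12] showed that a cosine ALP which rolls towards its minimum during inflation gives a red tilt and a positive $f_{NL}$ of order one. The nonlinear map between $\zeta$ and the field at the end of inflation was recently studied for several potentials in Ref. [13].

The closest work is that of Ghoshal and Naskar [14], who introduced the two-fermion potential into this problem. They gave analytic estimates in its two cosine limits and integrated the equations numerically for $m_u/m_d=1,5,20,100$. At the Planck-normalised points they found $f_{NL}>0$ for the unequal masses and $g_{NL}>0$ in all cases.

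Here we treat every fermion spectrum analytically, using two properties of the vacuum phases of the chiral condensate. First, the slow-roll time is a sum of elementary terms, one for each fermion. Second, the trispectrum is a cubic moment of the response of these phases to the ALP. The first property gives closed formulae, and the second turns the observed positivity of $g_{NL}$ into a sharp inequality.

*The paper is organized as follows.* Section II introduces the potential and proves the inequality on which our bounds rest. Section III solves the inflationary evolution. Section IV derives the non-Gaussianities and treats the anharmonic oscillations. Section V compares with Ref. [14] and with Planck, and Section VI concludes.

## II. The axion setup

Let $\theta=\phi/f_a$ be the ALP angle, and let the dark sector have $N_f\ge1$ light fermions with masses $0<m_1\le m_2\le\dots$. We assume that the dark mesons are heavy compared with the Hubble rate and with the ALP mass $m$. At leading order in the chiral expansion, integrating them out gives [4, 5]

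$$V=m^2f_a^2\,U(\theta),\qquad U(\theta)=\min\left[\frac{\varphi_0^2}{2w_0}+\sum_{i=1}^{N_f}\frac{1-\cos\varphi_i}{w_i}\right].\tag{1}$$

The minimum is over phases with $\varphi_0+\varphi_1+\dots+\varphi_{N_f}=\theta \pmod{2\pi}$. In terms of the condensate $\Sigma$ and the pure-glue susceptibility $\chi_{YM}$, the weights are

$$w_0=\frac{m^2f_a^2}{\chi_{YM}},\qquad w_i=\frac{m^2f_a^2}{\Sigma\, m_i},\qquad \sum_{i\ge0}w_i=1,\tag{2}$$

where the last condition fixes $m$. A decoupled $\eta'$ corresponds to $w_0=\varphi_0=0$, and the index $0$ is then omitted. For two fermions and $w_0=0$ one recovers the potential of Refs. [6, 14],

$$U=\frac{4(1-D)}{1-\Delta^2},\qquad D=\sqrt{1-(1-\Delta^2)\sin^2\frac\theta2},\qquad \Delta=\frac{|m_u-m_d|}{m_u+m_d}.\tag{3}$$

Since $U$ is even and periodic, we take $0<\theta<\pi$.

*The vacuum phases.* Choose $\varphi_i\in[-\pi,\pi]$ for $i\geq1$. The constraint implies $\sum|\varphi_i|\ge\theta$. If this inequality is strict, the replacement $\varphi_i\to\theta|\varphi_i|/\sum_j|\varphi_j|$ lowers the energy. At the minimum the phases are therefore non-negative and add up to $\theta$. They obey Dashen's equations [4, 5],

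$$F(\theta)\equiv U'(\theta)=\frac{\varphi_0}{w_0}=\frac{\sin\varphi_i}{w_i}>0 .\tag{4}$$

For $j\ge2$ we have $\sin\varphi_j\le\sin\varphi_1$ and $\varphi_1+\varphi_j<\pi$. Hence $\varphi_j\le\varphi_1$ and $\varphi_j<\pi/2$, so that

$$\theta=\Theta(\varphi_1)\equiv\varphi_1+\frac{w_0}{w_1}\sin\varphi_1+\sum_{j\ge2}\arcsin\left(\frac{m_1}{m_j}\sin\varphi_1\right).\tag{5}$$

Each term is concave on $[0,\pi]$, with $\Theta(0)=0$ and $\Theta(\pi)=\pi$. It follows that the set where $\Theta<\pi$ is an interval on which $\Theta'>0$. The phases are thus unique and analytic for $0<\theta<\pi$, and $d\varphi_1/d\theta>0$.

*An inequality for the potential.* The observables will depend on the combinations

$$c=F',\qquad q=-FF'',\qquad K=c^2+q .\tag{6}$$

Define $t_i=w_i^{-1}\,d\varphi_i/d\theta$, and set $C_0=1$ and $C_i=\cos\varphi_i$ for $i\ge1$. Differentiating Eq. (4) and the constraint gives

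$$c=t_iC_i\quad\text{for every } i,\qquad \sum_iw_it_i=1 .\tag{7}$$

A second derivative gives $FF''=FC_it_i'-t_i^2(1-C_i^2)$, so $K=t_i^2-FC_it_i'$ for every $i$. Multiply this by $w_it_i$ and sum. The last term becomes $Fc\sum w_it_i'=0$, which leaves

$$K=\sum_iw_it_i^3 .\tag{8}$$

Equivalently, $c=1/S_1$ and $K=S_3/S_1^3$ with $S_n=\sum_i w_iC_i^{-n}$, extended by continuity to $C_1=0$. There are two cases.

- If $c>0$, then all $t_i\ge c>0$, strictly for $i\geq1$. Jensen's inequality gives $K\ge(\sum w_it_i)^3=1$. Also $K=\sum(w_it_i)\,t_i^2>c^2$.
- If $c\le0$, then $t_j\le0$ for $j\ne1$, so $t_1\ge1/w_1$. Since $|C_1|\le C_j$, we have $|t_j|\le t_1$ and hence $t_j^3\ge t_1^2t_j$. Summing gives $K\ge t_1^2\geq1/w_1^2$. Also $t_1^2>t_1^2C_1^2=c^2$.

We have proved that, for every spectrum and all $0<\theta<\pi$,

$$K\ge1,\qquad q>0,\qquad\text{and}\qquad K\ge w_1^{-2}\ \text{ whenever } c\le0 .\tag{9}$$

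The equality $K=1$ requires equal $t_i$ in the first case and $w_1=1$ in the second. It therefore holds exactly when $w_0=0$ and all masses are equal, that is, when $F=N_f\sin(\theta/N_f)$. The inequality $q>0$ says that $F$ is strictly concave. Since $F'(0)=1$, this implies $c<F/\theta<1$.

The sign of $c$ is that of $\cos\varphi_1$. By Eq. (5), $c<0$ exactly when

$$\theta>\theta_0\equiv\frac\pi2+\frac{w_0}{w_1}+\sum_{j\ge2}\arcsin\frac{m_1}{m_j}.\tag{10}$$

For the potential (3) this condition reads $\cos\theta<-m_1/m_2$, and direct differentiation gives

$$F=\frac{\sin\theta}{D},\qquad c=\frac{D^4-\Delta^2}{(1-\Delta^2)D^3},\qquad q=\frac{(1-D^2)(D^2-\Delta^2)(D^4+3\Delta^2)}{(1-\Delta^2)^2D^6}.\tag{11}$$

## III. Cosmological evolution of the ALP curvaton

We adopt the cosmological history of Ref. [14], with a temperature-independent potential and negligible inflaton perturbations. Our assumptions are the following.

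- During inflation the ALP is a spectator in classical slow roll. With $N$ the number of e-folds,
$$\frac{d\theta}{dN}=-\lambda F(\theta),\qquad\lambda=\frac{m^2}{3H^2}.\tag{12}$$
At horizon exit it has the value $\theta_*$ and a Gaussian fluctuation of amplitude $H_*/2\pi f_a$. We work at leading order in the slow-roll parameters, keeping $\int\lambda\,dN$ to all orders.

- After inflation radiation dominates, and the field starts at rest from its final inflationary value $\theta_e$. With $x=mt$ and a dot denoting $d/dx$,
$$\ddot\theta+\frac{3}{2x}\dot\theta+F(\theta)=0,\qquad\theta(0)=\theta_e,\quad\dot\theta(0)=0.\tag{13}$$
We take $f_a\ll M_{\rm Pl}$, so that the ALP affects the expansion only after its oscillations have become harmonic. Its density is then proportional to $A(\theta_e)e^{-3N}$, where we normalise $A\simeq\theta_e^2$ at small angles.

- The ALP decays suddenly at $H=\Gamma_a$. The total expansion $\mathcal N$ up to that time satisfies
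$$3M_{\rm Pl}^2\Gamma_a^2=\rho_1e^{-4\mathcal N}+\rho_2A(\theta_e)\,e^{-3\mathcal N},\tag{14}$$
with constants $\rho_1$ and $\rho_2$. We write $R$ for the ratio of ALP to radiation density at decay, and $r=3R/(3R+4)$.

Equation (12) can be integrated even when $U$ has no elementary expression. Since $d\theta=\sum d\varphi_i$, we may use a different member of Eq. (4) in each term:

$$\frac{d\theta}{F}=w_0\frac{d\varphi_0}{\varphi_0}+\sum_{i\ge1}w_i\frac{d\varphi_i}{\sin\varphi_i}.$$

The right-hand side is $d\psi$, where

$$y(\theta)\equiv e^{\psi(\theta)}=\left(\frac{\varphi_0}{w_0}\right)^{w_0}\prod_{i\ge1}\left(\frac{2}{w_i}\tan\frac{\varphi_i}{2}\right)^{w_i}=F\prod_{i\ge1}\left(\cos\frac{\varphi_i}{2}\right)^{-2w_i}.\tag{15}$$

The solution of Eq. (12) is therefore

$$y_e\equiv y(\theta_e)=y(\theta_*)\exp\left(-\int_*^{\rm end}\lambda\,dN\right).\tag{16}$$

For the cosine, $y=2\tan(\theta/2)$, and Eq. (16) reduces to the solution used in Refs. [12, 14].

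Near the minimum, Eq. (4) gives $\theta=w_0F+\sum\arcsin(w_iF)$. The Taylor coefficients of this function of $F$ are bounded by those of $\arcsin F$. Hence $F$ and $y$ are analytic in a disc independent of the spectrum, with

$$F=\theta-\frac b6\theta^3+O(\theta^5),\qquad y=\theta+\frac b{12}\theta^3+O(\theta^5),\qquad b=\sum_{i\ge1}w_i^3\le1 .\tag{17}$$

We call $y_e\ll1$ the *relaxed regime*. It does not require a small $\theta_*$. For example, $m=0.36H$ and fifty e-folds reduce $y$ by a factor of almost nine.

## IV. Curvature perturbation and non-Gaussianities

### A. Analytical solutions

In the $\delta\mathcal N$ formalism [15], with primes on $\mathcal N$ denoting derivatives with respect to $\theta_*$,

$$P_\zeta=\left(\frac{\mathcal N'H_*}{2\pi f_a}\right)^2,\qquad f_{NL}=\frac56\frac{\mathcal N''}{\mathcal N'^2},\qquad g_{NL}=\frac{25}{54}\frac{\mathcal N'''}{\mathcal N'^3}.$$

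Regard $\mathcal N$ as a function of $\ln y_e$, and let $G_n$ be its $n$-th derivative. From Eq. (16), the first three $\theta_*$-derivatives of $\ln y_e$ are $1/F$, $-c/F^2$ and $(c^2+K)/F^3$. Thus

$$P_\zeta=\left(\frac{G_1H_*}{2\pi f_aF}\right)^2,\qquad f_{NL}=\frac56\,\frac{G_2-cG_1}{G_1^2},\qquad g_{NL}=\frac{25}{54}\,\frac{G_3-3cG_2+(c^2+K)G_1}{G_1^3}.\tag{18}$$

In the observables, $F$, $c$, $q$ and $K$ are always evaluated at $\theta_*$.

The oscillations enter only through $\ell=\frac12\ln A$. We show in Section IV B that, uniformly in the spectrum,

$$\ell=\ln y_e+\kappa\,b\,y_e^2+O(y_e^4),\qquad-0.050<\kappa<-0.029,\tag{19}$$

and that this series may be differentiated term by term. In the rest of this subsection we take the relaxed limit, $\ell=\ln y_e$.

*A dominant ALP.* For $R\to\infty$, Eq. (14) gives $\mathcal N=\frac23\ell+\text{const}$. To all orders in the fluctuation,

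$$\zeta=\frac23\,\delta\left[w_0\ln\varphi_0+\sum_{i\ge1}w_i\ln\tan\frac{\varphi_i}{2}\right],\tag{20}$$

where $\delta$ denotes the difference between the values at $\theta_*+\delta\theta$ and at $\theta_*$. In particular,

$$P_\zeta=\left(\frac{H_*}{3\pi f_aF}\right)^2,\qquad f_{NL}=-\frac54c,\qquad g_{NL}=\frac{25}{24}\,(c^2+K).\tag{21}$$

The relation between $f_{NL}$ and $c$ agrees with the harmonic limit of the general formula in Ref. [9]. At $\theta_*\to0$ we recover the quadratic values $f_{NL}=-5/4$ and $g_{NL}=25/12$. With Eq. (11), the expressions (21) are explicit for every $m_u/m_d$.

The results of Section II now become statements about observables. We have $f_{NL}>-5/4$ always, and $f_{NL}>0$ exactly when $\theta_*>\theta_0$. For two equal masses $\theta_0=\pi$, which explains why this case was the exception in Ref. [14]. Inserting Eq. (9) into Eq. (21) gives our main result,

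$$\boxed{\,g_{NL}\ \ge\ \max\left\{\frac{25}{24}+\frac23f_{NL}^2,\ \ \frac43f_{NL}^2\right\}\,}\tag{22}$$

For $|f_{NL}|<5/4$ the pure cosine saturates this bound, so no fermion content can lower the trispectrum below the cosine value at the same $f_{NL}$. Sharpness for $f_{NL}\ge5/4$ is shown below.

For $f_{NL}\ge0$, the last part of Eq. (9) also constrains the spectrum:

$$\frac{w_0}{w_1}+\sum_{j\ge2}\frac{m_1}{m_j}\ \le\ \frac15\sqrt{24g_{NL}-16f_{NL}^2}-1 .\tag{23}$$

*Reconstruction of the mass ratio.* Consider the potential (3) with $f_{NL}>0$. The observables fix

$$a\equiv-c=\tfrac45f_{NL},\qquad q=\tfrac{24}{25}\left(g_{NL}-\tfrac43f_{NL}^2\right).$$

Solving the second of Eqs. (11) for $\Delta$ gives

$$\Delta^2=\frac{D^3(D+a)}{1+aD^3},\qquad\sin^2\frac{\theta_*}{2}=\frac{1+aD^3}{1+D^2}.\tag{24}$$

It follows that $D^2-\Delta^2=D^2(1-D^2)(1-aD)/(1+aD^3)$. The physical range $0<\Delta<D<1$ is therefore $0<D<\min(1,1/a)$. The third of Eqs. (11) becomes

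$$q=(1-aD)\;\frac{4+a\,(3/D+D^3)}{(1+D^2)^2}.\tag{25}$$

The three factors $1-aD$, $4+a(3/D+D^3)$ and $(1+D^2)^{-2}$ are positive and strictly decreasing on this range. Hence $q$ falls monotonically from $+\infty$ to $\max(1-a^2,0)$. The lower endpoint is precisely the boundary in Eq. (22).

Consequently, every pair with $f_{NL}>0$ that satisfies Eq. (22) strictly comes from exactly one ratio $m_1/m_2$ and one angle $\theta_*$. They are found by solving Eq. (25) for $D$ and using Eq. (24). This also completes the proof that Eq. (22) is sharp.

*Arbitrary energy fraction at decay.* Differentiating Eq. (14) gives $d\mathcal N/d\ell=2r/3$ and $dr/d\ell=\frac23r(1-r)(3+r)$. With $\beta=(1-r)(3+r)/r\ge0$, this yields

$$G_1=\tfrac23r,\qquad G_2=\beta G_1^2,\qquad G_3=\beta\,(3/r-4-3r)\,G_1^3 .$$

Equation (18) becomes

$$f_{NL}=\frac56\beta-\frac{5c}{4r},\qquad g_{NL}=\frac{25}{54}\left[\beta\left(\frac3r-4-3r\right)-\frac{9\beta c}{2r}+\frac{9(c^2+K)}{4r^2}\right].\tag{26}$$

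For $c=K=1$ these are the known quadratic results [16], and $g_{NL}$ is negative at small $r$. Positivity therefore cannot hold for all $r$ and all angles.

It does hold for all $r$ when $c\le0$. In that case $K\ge1$ implies

$$\tfrac{54}{25}\,r^2g_{NL}\ \ge\ 3r^4+10r^3-4r^2-18r+\tfrac{45}{4}.$$

With $z=r-\frac45$, the right-hand side equals

$$\tfrac{24}{25}r^2+z^2(3r^2+14.8\,r)+\left(16.8\,z^2-0.592\,z+0.0244\right),$$

where the decimals are exact. The last quadratic has negative discriminant and so is positive. Hence, for every $R$,

$$f_{NL}\ge\tfrac54|c|,\qquad g_{NL}>\tfrac49\qquad(\theta_*\ge\theta_0).\tag{27}$$

### B. Anharmonic oscillations

*Corrections to the relaxed limit.* To establish Eq. (19) we expand Eq. (13) around its Bessel solution, a method used for nearly quadratic curvatons in Refs. [8, 17]. Let

$$j(x)=\Gamma(5/4)\,(2/x)^{1/4}J_{1/4}(x),$$

and let $h(x)$ be the same expression with $Y_{1/4}$ in place of $J_{1/4}$. The quantity $W=x^{3/2}(j\dot h-h\dot j)$ is constant, and Eq. (13) is equivalent to

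$$\theta(x)=\theta_ej(x)+\frac1W\int_0^x\xi^{3/2}\,[h(x)j(\xi)-j(x)h(\xi)]\,[\theta-F(\theta)](\xi)\,d\xi .\tag{28}$$

The kernel is bounded by a constant times $(1+x)^{-3/4}(1+\xi)^{3/4}$. By Eq. (17), the source is uniformly cubic. Since $\int_0^\infty(1+\xi)^{-3/2}d\xi$ converges, Eq. (28) is a contraction in the norm $\sup\,(1+x)^{3/4}|\theta|$. This holds for complex $\theta_e$ in a disc independent of the spectrum.

At late times $\theta\simeq Z_1j+Z_2h$, where $Z_1$ and $Z_2$ are odd and analytic in $\theta_e$, and $A=Z_1^2+Z_2^2$. One iteration gives $Z_2=O(\theta_e^3)$ and

$$Z_1=\theta_e+\gamma\,b\,\theta_e^3+O(\theta_e^5),\qquad\gamma=-\frac1{6W}\int_0^\infty x^{3/2}hj^3\,dx .$$

Together with Eq. (17), this proves the expansion (19) with $\kappa=\gamma-\frac1{12}$.

To bound $\gamma$ we use Gegenbauer's product formula [18],

$$j(\alpha x)\,j(x)=\int_{-1}^1j\left(x\sqrt{1+\alpha^2+2\alpha t}\right)d\mu(t),$$

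where $d\mu\propto(1-t^2)^{-1/4}dt$ has unit mass. Applying it twice writes $j^3$ as an average $\langle j(\rho x)\rangle$, with $\rho^2-1=4s(s+t)$. Here $s\in(0,1)$ has density $2s^{1/2}(1-s^2)^{-1/4}/B$, and $B=\Gamma(3/4)^2/\Gamma(3/2)=1.6944$.

The differential equations for $j$ and $h$ give

$$(\rho^2-1)\int_0^Xx^{3/2}h(x)\,j(\rho x)\,dx=X^{3/2}\left[\dot h(X)\,j(\rho X)-\rho\,h(X)\,\dot j(\rho X)\right]-W .$$

At large $X$ the boundary term is $W\rho^{-3/4}\cos[(\rho-1)X]$ plus an oscillating term proportional to $\rho-1$. The density of $\rho$ is Hölder continuous at $\rho=1$, with exponent $1/2$. By the Riemann–Lebesgue lemma, the boundary term therefore drops out of the principal-value average, and

$$\gamma=\frac16\left\langle\frac{T(s)}{4s}\right\rangle,\qquad T(s)={\rm PV}\int\frac{d\mu(t)}{s+t}.$$

Integration by parts gives $(1-s^2)T'-\frac12sT=\frac12$ with $T(0)=0$. Thus

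$$T(s)=\tfrac12(1-s^2)^{-1/4}\int_0^s(1-\sigma^2)^{-3/4}d\sigma .$$

Substituting $s=p_1^2$ and $1-\sigma^2=p_2^4$, we obtain

$$\gamma=\frac{\mathcal A}{6B},\qquad\mathcal A=\iint_{\substack{0<p_1,p_2<1\\ p_1^4+p_2^4>1}}\frac{dp_1\,dp_2}{\sqrt{(1-p_1^4)(1-p_2^4)}}.\tag{29}$$

In the coordinates $L(p_i)=\int_0^{p_i}(1-p^4)^{-1/2}dp$, this is an area inside a square of side $L_1=L(1)=1.3110$. It lies above a curve of slope $-p_1/p_2$, which is therefore concave. The curve crosses the diagonal at $L_0=L(2^{-1/4})=0.8956$. Comparing it with its tangent there, and with the two chords from that point to its endpoints, gives

$$2(L_1-L_0)^2<\mathcal A<L_1(L_1-L_0).$$

Hence $0.0339<\gamma<0.0536$, which gives the range of $\kappa$ in Eq. (19).

For a dominant ALP, Eqs. (18) and (19) give, to first order in $\epsilon_a=\kappa by_e^2$,

$$f_{NL}=\tfrac54\left[-c+(4+2c)\,\epsilon_a\right],\qquad g_{NL}=\tfrac{25}{24}\left[(c^2+K)(1-4\epsilon_a)+(8-12c)\,\epsilon_a\right].\tag{30}$$

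Because $K\ge1$ and $c<1$, the first-order relative change in $g_{NL}$ is below $0.4\,y_e^2$. The relative remainder is $O(y_e^4)$, uniformly in the spectrum and in $\theta_*$. In particular, there is a single $y_0>0$ such that a dominant ALP has $g_{NL}>0$ for all spectra and all $\theta_*$ whenever $y_e<y_0$.

*Arbitrary final angle.* We now drop the relaxed limit and prove that

$$\frac{dA}{d\theta_e}>0\qquad\text{for all }0<\theta_e<\pi.\tag{31}$$

We first need the late-time behaviour. The energy $E=\dot\theta^2/2+U$ decreases, so $|\theta|\le\theta_e$. The combination $\tilde E=E+3\theta\dot\theta/(4x)$ satisfies

$$\dot{\tilde E}=-\frac{3}{4x}\left(\dot\theta^2+\theta F\right)+O(E/x^2).$$

On this range of $\theta$ the bracket is at least a positive multiple of $E$, so $E$ decays as a power of $x$. The bracket is then $2E+O(E^2)$, and $x^{3/2}E$ tends to a positive limit, locally uniformly in $\theta_e$.

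It follows that $F'(\theta)-1=O(x^{-3/2})$ is integrable at infinity. The derivatives of $\theta$ with respect to $\theta_e$ therefore approach free solutions, and $A$ is smooth. In particular, $u=\partial\theta/\partial\theta_e$ has a nonzero late-time amplitude. So $dA/d\theta_e$ is a positive multiple of $\cos\chi$, where $\chi$ is the final phase lag of $u$ behind $\theta$.

We bound this lag by Sturm comparison. Let $v=-\dot\theta$. Each of $\theta$, $u$ and $v$ solves an equation $\ddot X+\frac3{2x}\dot X+QX=0$, with

$$Q_\theta=\frac{F(\theta)}{\theta}\ \ge\ Q_u=F'(\theta)\ >\ Q_v=F'(\theta)-\frac3{2x^2}.$$

The first inequality is the concavity proved in Section II. Define a phase by $(X,\dot X)\propto(\cos\vartheta,-\sin\vartheta)$, with a positive factor. It obeys

$$\dot\vartheta=\sin^2\vartheta+Q\cos^2\vartheta-\frac3{2x}\sin\vartheta\cos\vartheta .$$

As $x\to0$ we have $\vartheta_v\to-\pi/2$, while $\vartheta\simeq\frac25Q(0)\,x$ for $\theta$ and $u$, with $Q_u(0)<Q_\theta(0)$. The right-hand side is non-decreasing in $Q$, so $\vartheta_v<\vartheta_u<\vartheta_\theta$ for all $x>0$.

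Next compare the vectors $(v,\dot v)$ and $(-\dot\theta,\theta)$. They are aligned as $x\to0$ and as $x\to\infty$. They are never antiparallel, because their first components agree, and where these vanish $\dot v=F(\theta)$ has the sign of $\theta$. The second vector has phase $\vartheta_\theta-\pi/2$. Hence $\vartheta_\theta-\vartheta_v\to\pi/2$, and $0\le\chi\le\pi/2$.

Suppose that $\chi=\pi/2$. Then $u=\tau v+o(x^{-3/4})$ for some $\tau>0$. The Wronskian $\mathcal W=x^{3/2}(u\dot v-\dot uv)$ tends to zero, and it is eventually positive because it has the sign of $\sin(\vartheta_u-\vartheta_v)$. However, $\dot{\mathcal W}=\frac32x^{-1/2}uv$, so at large $x$

$$\mathcal W(x)=-\frac32\int_x^\infty\xi^{-1/2}\,uv\,d\xi<0 .$$

This contradiction shows that $\chi<\pi/2$ and proves Eq. (31).

Consequently $G_1>0$ for every $\theta_e$ and every $R$. The power spectrum has no zeros, and $f_{NL}$ and $g_{NL}$ have no poles, for $0<\theta_*<\pi$. The $G_n$ do not depend on the wave number $k$, and Eq. (12) gives $dc/d\ln k=\lambda q$. The running of the bispectrum [10] therefore has a fixed sign,

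$$\frac{df_{NL}}{d\ln k}=-\frac{5\lambda q}{6G_1}<0 .\tag{32}$$

## V. Matching with Planck observations

We first compare Eqs. (11) and (21) with the numerical results of Ref. [14] for $f_a=2500H$, confinement scale $\Lambda=30H$ and $R\gg1$. The table evaluates our formulae at the angles where that paper reports the Planck normalisation. Nothing is fitted.

| $m_u/m_d$ | $\theta_*$ from [14] | $10^9P_\zeta$ | $f_{NL}$ | $f_{NL}$ from [14] | $g_{NL}$ |
|---|---|---|---|---|---|
| 1 | 0.94 | 2.20 | −1.11 | −1.15 | 1.87 |
| 5 | 2.45 | 2.25 | 1.16 | 1.19 | 3.06 |
| 20 | 2.14 | 2.18 | 0.68 | 0.69 | 1.54 |
| 100 | 2.02 | 2.16 | 0.54 | 0.55 | 1.27 |

The amplitudes are close to the observed $2.1\times10^{-9}$ [19], and the values of $f_{NL}$ agree to within $0.04$. Taking $m=\Lambda^2/f_a$ and fifty e-folds gives $\lambda\simeq0.04$ and $y_e<0.5$ in all four cases. The differences are thus of the size of the terms we dropped. The second parameter set of Ref. [14] has $y_e>1$ for unequal masses and lies outside the relaxed regime.

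The contributions of the ALP potential to the tilt and its running are [10]

$$n_s-1=2\lambda c,\qquad\alpha_s=2\lambda^2q .\tag{33}$$

We assume from here on that the variation of $H$ during inflation is negligible, so that these are the observed values. A red tilt then requires $\theta_*>\theta_0$, which is impossible if the two lightest fermions are degenerate. Since $(1-n_s)^2+2\alpha_s=4\lambda^2K$, Eq. (9) gives

$$\alpha_s>0,\qquad\frac{m^2}{H^2}\le\frac32\sqrt{(1-n_s)^2+2\alpha_s}.\tag{34}$$

Both statements hold for any spectrum, any $R$ and any $y_e$. In the relaxed regime, combining them with Eq. (27) gives a floor on the bispectrum for any spectrum and any $R$:

$$f_{NL}\ \ge\ \frac54\,\frac{1-n_s}{\sqrt{(1-n_s)^2+2\alpha_s}}.\tag{35}$$

A dominant cosine ALP attains it.

Planck finds $n_s\simeq0.965$ and $\alpha_s=-0.0045\pm0.0067$ [19], so $\alpha_s\lesssim0.009$ at two standard deviations. This implies $m\lesssim0.46H$ and $f_{NL}\gtrsim0.3$. At the point that saturates both, fifty e-folds give $y_e\simeq0.1$, so the relaxed limit is self-consistent. The floor is compatible with the measured $f_{NL}=-0.9\pm5.1$ [20], and it rises as the limit on $\alpha_s$ improves.

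A trispectrum of order one is far below present sensitivity [20]. However, the running carries the same information, a connection pointed out for curvatons in Ref. [11]. For a relaxed, dominant ALP, Eqs. (21) and (33) give

$$g_{NL}=\frac43f_{NL}^2\left[1+\frac{\alpha_s}{(1-n_s)^2}\right].\tag{36}$$

The reconstruction (24)–(25) and the constraint (23) can therefore be carried out with $n_s$, $\alpha_s$ and $f_{NL}$ alone. For two fermions, $n_s$ and $P_\zeta$ then also fix $m/H$ and $f_a/H$.

## VI. Conclusions and discussion

We have treated the ALP curvaton analytically for the whole family of leading-order chiral potentials. Our results are as follows.

- The inflationary motion has the closed solution (15)–(16) for any number of fermions, any masses and a finite $\eta'$ mass.
- For a relaxed, dominant ALP, Eq. (20) gives $\zeta$ to all orders. The trispectrum obeys the sharp bound (22), and $f_{NL}$ is positive exactly beyond the angle (10).
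- In the same regime with two fermions, a positive $f_{NL}$ together with $g_{NL}$ determines the mass ratio uniquely.
- For a relaxed ALP that causes the red tilt, $g_{NL}>4/9$ and the floor (35) hold for any energy fraction at decay.
- For any final angle, the power spectrum has no zeros, the ALP contribution to $\alpha_s$ is positive, and $f_{NL}$ decreases with $k$.

The bounds (22), (23), (27) and (35) are statements about the limit $y_e\to0$ at leading order in slow roll. At finite $y_e$ they receive corrections of order $y_e^2$, given for a dominant ALP in Eq. (30). We have not proved that $g_{NL}$ is positive when the ALP is still at a large angle at the end of inflation, since that requires control of $G_2$ and $G_3$ in Eq. (18). We have also left out higher-order chiral corrections and thermal effects on the potential. Within these limits, a measurement violating Eq. (22) or Eq. (35) would exclude the corresponding scenario for every dark fermion spectrum at once.
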